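# A short proof that a thin genus two Heegaard spine has a level edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scharlemann and Thompson proved that a trivalent genus two Heegaard spine of $S^3$ in thin position has a levellable edge joining its two vertices. We give a shorter proof that does not use the Goda–Scharlemann–Thompson levelling argument. We also show that the detailed form of their theorem needs one further case, and give an example where that case occurs.

## 1. Introduction

A *spine* is a trivalent graph $\Gamma\subset S^3$ whose exterior is a genus two handlebody. It is either a theta curve or an *eyeglass*, consisting of two loops $e_\pm$ joined by an edge $e_b$. An edge is *simple* if it is not a loop.

We follow the conventions of [ST]. Fix the standard height function. The critical points of a generic embedding are its regular minima and maxima and its two vertices, all at different heights. A $Y$-vertex (two edges up) counts as a minimum, and a $\lambda$-vertex (two edges down) as a maximum. Take one level sphere just below each vertex and two just below each other critical point. The *width* $W$ is the total number of points of $\Gamma$ on these spheres. The graph is *thin* if $W$ is least in its isotopy class.

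The graph is in *bridge position* if some level, a *bridge sphere*, has all minima below it and all maxima above it. A cycle is *vertical* if it has one minimum and one maximum. The graph is in *extended bridge position* if every minimum above a regular maximum is a $Y$-vertex at the bottom of a vertical cycle, and symmetrically. A subgraph is *levellable* if a width-preserving isotopy carries $\Gamma$ to a small perturbation of an embedding in which that subgraph is level.

**Previous results.** Scharlemann and Thompson proved that a thin spine is in extended bridge position and has a levellable simple edge [ST, Theorems 3.1 and 3.3, Corollary 3.4]. Their proof uses a theorem of Morimoto and adapts the proofs of [GST, 5.3, 5.14 and 6.1]. It also needs several inductive width estimates and an outermost-fork argument. I know of no other proof.

**Theorem.** *Let $\Gamma$ be a thin nonplanar spine. After possibly turning it upside down, one of the following holds.*

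1. *$\Gamma$ is in bridge position and the bridge sphere misses a simple edge $e$. This edge is levellable, with its ends at distinct maxima of the knot or link $\Gamma-\operatorname{int}e$, which is in bridge position.*
2. *$\Gamma$ is a theta curve in bridge position. Two of its edges meet the bridge sphere once each, and one of these is levellable.*
3. *$\Gamma$ is an eyeglass. All minima lie below all maxima, except for a $Y$-vertex at the bottom of the vertical loop $e_+$. The edge $e_b$ descends monotonically from it to a $\lambda$-vertex at a maximum of $e_-$, and $e_b\cup e_+$ is levellable.*

*Every thin spine, planar or not, is in extended bridge position and has a levellable simple edge.*

**Comparison with [ST].** Cases 1 and 3 are the two alternatives of [ST, Corollary 3.4]. Theorem 3.3 of [ST] says that some *dividing sphere* misses a simple edge. For extended bridge position, this means a level with no critical points on the wrong side other than vertices of vertical cycles. In case 1 take the bridge sphere, and in case 3 take a level just below the lowest maximum. In case 2 the two edges form a vertical cycle. Without changing the width, make the $Y$-vertex the bottom of that cycle and the highest minimum, and take a level just below it.

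For bridge position, however, [ST] requires a dividing sphere to be a bridge sphere. With that requirement Theorem 3.3 is false, as is the clause "distinct maxima or distinct minima" in Corollary 3.4(1). Section 7 gives a spine for which only case 2 occurs.

**What is new.** Besides this correction, there are two simplifications.

- We minimize a lexicographic complexity in which a level loop receives a discount of $1/2$. Every move we need is monotone for it. Width appears only in one comparison at the end, which replaces the counting rules and inductive estimates of [ST].
- We turn an arbitrary compressing or boundary-compressing disk into a useful one by erasing everything on one side of it. This replaces the arguments from [GST] and the outermost forks, and treats bridge and extended bridge position together.

**Quoted results.** Let $H$ be a small regular neighbourhood of $\Gamma$ and $V$ its exterior.

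- **(Q1)** If a sphere meets $H$ in nonseparating disks and meets $V$ in an incompressible surface, that surface is $\partial$-parallel in $V$ (Morimoto [M]).
- **(Q2)** A Heegaard surface of a reducible manifold meets some essential sphere in one circle (Haken [H]).
- **(Q3)** An incompressible surface in a handlebody, with no disk components, is $\partial$-compressible [J]. An incompressible surface in $F\times I$ with boundary in $F\times0$ is $\partial$-parallel [W].

To phrase conclusions in terms of "levellable" we also use a standard property of trivial tangles (cf. [GST, §1]). A tangle of trees with only maxima can be lowered arbitrarily close to its boundary sphere, through tangles with only maxima, following any one prescribed bridge disk.

## 2. The complexity

Assume that $\Gamma$ is nonplanar until the end of Section 6.

**Lemma 1.** *No meridian of $\Gamma$ bounds a disk in $V$. The loops of an eyeglass do not form a split link.*

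*Proof.* Such a disk gives a sphere meeting $\Gamma$ once, necessarily in $e_b$. The disk cuts $V$ into two solid tori, so both loops are unknotted and $\Gamma$ is planar. If the loops are split, apply (Q2) to their exterior. The resulting circle on $\partial H$ is a meridian of $e_b$ and bounds a disk in $V$. ∎

A *position* is an embedding isotopic to $\Gamma$ that is generic, except that a loop may be *flat*. A flat loop lies in a level containing no other critical point, and $e_b$ leaves it transversally. It is *standing* if $e_b$ leaves it downward. By Lemma 1 a position has at most one flat loop. We may turn positions upside down by a rotation of $S^3$.

Let $n(t)$ be the number of points of $\Gamma$ at a generic height $t$. At the height of a flat loop, if $m$ other strands cross that level, put
$$n=m+\tfrac32 .$$
The neighbouring values are $m$ and $m+1$. Tilting the loop to make it vertical would give $m+2$.

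Call the local maxima of the step function $n$ *peaks*, and its positive local minima *valleys*. The *complexity* of a position is its list of peak values in nonincreasing order. Lists are compared lexicographically, as in [ST′]. This is a well-ordering, and a position of least complexity is called *minimal*.

## 3. Valleys

Let $S$ be a generic level. Call the points of $S\cap\Gamma$ *punctures* and the components of $\Gamma-S$ *pieces*. A *lollipop* is a piece consisting of a loop and a stem.

Consider a disk $D\subset V$ with $\partial D=\alpha\cup\beta$, where $\beta$, the *trace*, is an arc in $S\cap V$, and $\alpha=D\cap\partial H$ runs alongside a single piece. For now the interior of $D$ may cross $S$. Call $D$ *standard* if it is one of the following.

- A *bridge disk*: $\alpha$ follows an embedded path between two different punctures, through at most one vertex.
- A *loop disk*: $\alpha$ runs along the stem of a lollipop, once around its loop, and back.

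A standard disk defines an isotopy, called *flattening*, whose effect is to erase part of the piece and replace it by $\beta$. For a path with no vertex we erase the path. For a path through a vertex we erase whichever of its two legs we choose, by sliding the vertex along the other. For a loop disk we erase the lollipop, and $\beta$ becomes a flat loop.

If $S$ meets every simple edge, the pieces are arcs, tripods and lollipops. The components of $\partial H-S$ are then annuli, pairs of pants and one-holed tori. An essential arc in a pair of pants is a *seam* if it joins different boundary curves, and a *wave* otherwise. In this situation:

$(*)$ *A $\partial$-compressing disk for $S\cap V$ is standard unless $\alpha$ is inessential or a wave.*

Only the one-holed torus needs comment. There $\alpha$ closes up to an essential curve on a solid torus. This curve bounds a disk outside the solid torus, made from $D$ and a disk in $S$, so it is a longitude. The same reasoning applies to a union of disjoint spheres in place of $S$.

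The next proof compresses a level sphere, as in [T], and splits along waves, as in [ST, Proposition 2.4].

**Lemma 2.** *Every generic level $S$ meeting $\Gamma$ has a standard disk. If $\Gamma$ is an eyeglass, $S$ meets $e_b$ once and $S$ has no bridge disk, then it has a loop disk whose interior misses $S$.*

*Proof.* Compress $S\cap V$ as far as possible and discard closed components. The result $P$ is incompressible, with planar components and meridional boundary. By Lemma 1 no component is a disk. Any arc in $P$ can be pushed off the compression scars into $S$. So it suffices to show that every such surface $P$ has a standard $\partial$-compressing disk. We induct on $-\chi(P)$.

*Case A: some component is $\partial$-parallel.* By (Q3), choose one whose product region contains no other. It is parallel to a planar component $F$ of $\partial H-\partial P$. Then $F$ surrounds a tree, and the product region contains a bridge disk.

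*Case B: no component is $\partial$-parallel.* By (Q1), $\Gamma$ is an eyeglass and $\partial P$ includes a meridian of $e_b$, so $(*)$ applies. Take a $\partial$-compressing disk. Its arc $\alpha$ is essential because $P$ is incompressible, so we may assume that it is a wave.

Boundary-compressing gives a surface $P'$ of the same kind with larger Euler characteristic. We recover $P$ by adding a band along an arc $\gamma\subset\partial H$. By planarity, $\gamma$ joins different components of $P'$.

There is a standard disk $D'$ for $P'$ that misses $\gamma$. Indeed, if $P'$ is in Case A, then $\gamma$ cannot lie in $F$. If $P'$ is in Case B, use induction and the fact that any two seams, or any two spanning arcs of an annulus, can be made disjoint.

Thus $D'$ is a $\partial$-compressing disk for $P$. If it joins different boundary curves of $P'$, it joins different boundary curves of $P$. Otherwise its arc lies in a one-holed torus. That torus is also a component of $\partial H-\partial P$, since the only new components are two annuli and the one containing $\gamma$. In both cases $D'$ is standard for $P$.

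For the last assertion, suppose $S\cap V$ were compressible. Then some component of $P$ would have no meridian of $e_b$ in its boundary, and (Q1) and Case A would give a bridge disk. So $P=S\cap V$. ∎

**Lemma 3.** *Let $Q$ be a level at a valley of value $b$, and let $D$ be a standard disk for $Q$. Let $p$ be the adjacent peak on the side containing the piece of $D$. Flattening along $D$ can be done so that $p$ drops by at least $1$ or disappears, and no other peak rises. There is no new peak, except one of value $b+\frac12$ when $D$ is a loop disk.*

*Proof.* Say the piece lies above $Q$. If the path passes through a vertex, erase a leg that is one of the two branches of the $Y$ or $\lambda$, so that no critical point remains there. For a bridge disk, perturb $\beta$ to produce a single maximum, regular or $\lambda$.

Below $Q$ the function $n$ is unchanged. At $Q$ it now falls, after first rising to $b+\frac12$ in the case of a loop. Above $Q$ we have only erased strands together with their critical points. Each peak there lies between a surviving rise and the next surviving fall, and this interval contains an old peak at least as high. Finally, the erased part climbs from $Q$ at least as far as a maximum or a flat loop, so it meets the level of $p$. ∎

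The complexity therefore drops unless $p=b+\frac12$. This equality means that $p$ is at a flat loop from which $e_b$ leaves toward $Q$. Since there is at most one flat loop, we obtain the following.

**Corollary 4.** *A minimal position, possibly turned upside down, has a level $S$ with only minima below it, and with only maxima and at most one standing flat loop above it.* ∎

## 4. Three lemmas on disks

Write $P=S\cap V$. An *essential disk for $P$* is a compressing or $\partial$-compressing disk. Its trace is the circle or arc in which it meets $P$, and it is *upper* or *lower* according to its side. In this section and the next, all disks for $P$ have interiors disjoint from $S$.

The first lemma is Gabai's sweep-out argument [G], in the form used for surfaces with boundary (cf. [BDS]).

**Lemma 5.** *Suppose a generic level $S$ meets every simple edge and $P$ has $\partial$-compressing disks on both sides. Then $P$ has an upper and a lower essential disk with disjoint traces.*

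*Proof.* Every essential disk $E$ of the handlebody $V$ meets $\partial P$. Otherwise $\partial E$ is a meridian, or is nonseparating in a one-holed torus whose boundary meridian then also bounds a disk. Both contradict Lemma 1.

Let $E$ be transverse to $P$. Surger it along innermost inessential circles and outermost inessential arcs in $P$, keeping an essential disk of $V$ each time. This only deletes components of $E\cap P$, and some must remain. An innermost circle or outermost arc in the resulting disk shows that some component of the original $E\cap P$ is the trace of an essential disk for $P$.

A neighbourhood of a $\partial$-compressing disk is a ball meeting $\partial V$ in a disk, so $E$ can be isotoped off it. Take a generic isotopy of $E$ that starts disjoint from the given lower disk and ends disjoint from the given upper disk. Choose a trace as above in each interval of transversality. The intersections just before and just after a tangency are isotopic in $P$ to those of two disjoint parallel copies of $E$.

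Adding the two given traces at the ends, we get a sequence of traces in which consecutive terms can be made disjoint. It starts with a lower trace and ends with an upper one, so somewhere a lower trace is followed by an upper one. ∎

A tangle of arcs, tripods and lollipops in the ball $B$ above $S$ is *descending* if it has only maxima and standing flat loops. This property survives erasing components, or erasing one leg of a tripod.

**Lemma 6 (erasing).** *The exterior $A$ of a nonempty descending tangle $T$ contains a standard disk. An essential disk $D$ for $S\cap A$ that is not standard separates $A$, and each side contains a standard disk.*

*Proof.* The lowest maximum or flat loop descends vertically to $S$. This gives the first assertion.

By $(*)$, the part of $\partial D$ alongside $T$ is empty, an inessential arc or a wave. So $D$ extends through the neighbourhood of $T$ to a properly embedded disk in $B$. In the first two cases this disk misses $T$. In the third it contains one leg of a tripod and separates the other two. Hence $D$ separates $A$.

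Choose a side $A_0$ and erase the part of $T$ on the other side. What remains is a descending tangle $T'$, nonempty because the trace of $D$ is essential. Its exterior is $A_0$ with a ball attached along a disk. A standard disk for $T'$ can therefore be pushed into $A_0$, where it is standard for $T$. ∎

**Lemma 7.** *Let $\Gamma=K\cup G$, where $K$ is a knot or link in bridge position with $k$ punctures on its bridge sphere $S$, and $G\subset S$. Suppose that either*

*(i) $G$ is an edge whose ends are not the two ends of any bridge of $K$, or*

*(ii) $G=e_b\cup e_+$, and some bridge disk $D_0$ of $K$ has trace disjoint from $e_+$.*

*Then $\Gamma$ has a position with all peaks at most $k$.*

*Proof.* Call a bridge disk of $K$ *clean* if its trace $\beta$ meets $G$ at most in an endpoint of $\beta$. It suffices to find a clean disk, say an upper one, and flatten along it.

- If $\beta$ misses $G$, push it below $S$, leaving $k-2$ punctures. Then tilt the edge $G$ in (i), or raise $e_+$ slightly in (ii). The peak created is $k-1$ or $k-\frac12$.
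- If $\beta$ ends on $G$, tilt $\beta\cup G$ in (i), or $\beta\cup e_b$ in (ii), so that it rises from the free end of $\beta$. The vertices on $K$ become $\lambda$-vertices. In (ii) the flat loop has $n=k-\frac12$.

In (ii) we may assume that the trace of $D_0$ lies on the same side of $e_+$ as $e_b$, since otherwise $D_0$ is clean. The other side contains a puncture by Lemma 1. So in both cases no component of $P=S\cap V$ is a disk, and by (Q3) there is an essential disk $D$ for $P$, say an upper one. Put $\alpha=D\cap\partial H$.

Above $S$, the surface $\partial H$ consists of annuli and one pair of pants $\Pi$, which covers $G$ and the bridges ending on $G$. In (i), $\partial\Pi$ consists of two meridians and a curve around $G$. In (ii), it consists of one meridian and two curves alongside $G$.

If $\alpha$ spans an annulus, then $D$ is clean. If $\alpha$ is empty or inessential, then $P$ has an upper compressing disk. Lemma 6, applied to $K\cap B$, gives a clean disk on the side away from $G$. So assume that $\alpha$ is essential in $\Pi$.

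*Seams.* Suppose $\alpha$ joins the meridian at the free end of a bridge $t$ to a curve alongside $G$. Then $D$ gives a clean disk, except in (ii) when its trace lies on the side of $e_+$ away from $e_b$. In that case $\alpha$ follows $t\cup e_b$. As in [ST, Lemma 4.1], use $D$ to slide $e_b$ onto this trace, leaving $K$ and $e_+$ in place. Now $D_0$ is clean.

The two curves alongside $G$ in (ii) lie on different components of $P$. So the only other possible seam joins the two meridians in (i). Banding two copies of $D$ around one of those meridians gives a disk whose arc is a wave.

*Waves.* We choose a bridge $t$ ending on $G$ and a curve $z\subset\partial\Pi$ so that $\Pi$, capped off along $z$, is the frontier of a regular neighbourhood $N$ of $t$ in $B$.

- In (i), let $z$ be a meridian at which the wave is not based, and let $t$ be the other bridge. Cap $z$ with a meridian disk.
- In (ii), let $t$ be the upper bridge ending on $G$. Let $z$ be the curve alongside $G$ on the side of $e_+$ not containing the free end of $t$. Cap it with the disk it bounds on that side.

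In either case push the cap slightly into $B$. The closure of $B-N$ is a solid torus in which a meridian of $t$ bounds no disk. In particular the wave is not based at $z$ in (ii) either, since $\partial D$ would then be such a meridian.

The curve $\partial D$ misses one boundary circle of the frontier of $N$, and that circle is a meridian of $t$. Hence $\partial D$ is inessential on the torus, and $D$ cuts off a ball $Z$ with the cap in its boundary. Erase the bridges other than $t$ that meet $Z$; they lie in $Z\cup N$. The remaining tangle is trivial, so $t$ has a bridge disk in its exterior. Push this disk off $Z$. It is then a disk for $P$ whose arc is a seam from the free end of $t$ to a curve alongside $G$, which is the case already treated. ∎

## 5. Minimal positions

**Proposition 8.** *Take any position with a level $S$ as in Corollary 4, and put $a=|S\cap\Gamma|$. If $S$ meets every simple edge, then one of the following holds.*

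*(a) $\Gamma$ has a position with all peaks less than $a$.*

*(b) The given position is as in case 2 of the Theorem.*

*(c) There is a flat loop, no maximum lies below it, and $e_b$ meets $S$ once.*

*If the given position has no flat loop, the position in (a) either has all peaks at most $a-1$, or has a single peak $a-\frac12$, at a flat loop whose level is crossed by $e_b$.*

*Proof.* Lemma 6 and its upside-down version give standard disks on both sides of $S$. Their traces are essential; for a loop disk this follows from Lemma 1. Lemma 5 now gives upper and lower essential disks $D_u,D_l$ with disjoint traces $\beta_u,\beta_l$. If one is not standard, use Lemma 6 to replace it by a standard disk on the side away from the other trace. So we may assume both are standard, and then $D_l$ is a bridge disk.

Extend the traces to the punctures. If they share a puncture, choose one and call it $x$. Flatten along both disks, erasing the legs that end at $x$ whenever there is a choice. Away from $S$ we now have $n\le a-1$ at generic levels, and $n\le a-\frac12$ at a surviving flat loop. So we need only look near $S$.

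*No shared puncture.* Push $\beta_u$ slightly below $S$ and $\beta_l$ slightly above. Near $S$, the function $n$ falls and then rises, apart from an initial rise of $\frac12$ if $\beta_u$ is a loop. This gives (a).

In the remaining cases $x$ exists.

*Two bridge disks, at most one through a vertex.* If $\beta_u\cup\beta_l$ is an arc, tilt it to rise from $\beta_u$ to $\beta_l$. Then $n$ is monotone near $S$. If it is a circle, it is a flat loop with $n=a-\frac12$, and the punctures of $e_b$ are untouched. Both give (a).

*Two bridge disks, both through vertices.* The edge $e$ through $x$ meets $S$ only there, and the two disks level it. If a second edge meets $S$ exactly once, we have (b). Otherwise $x$ is the only common foot of the two tripods. The ends of the level edge are then distinct, and are not the two ends of a bridge of $K=\Gamma-\operatorname{int}e$. Lemma 7(i), with $k=a-1$, gives (a).

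*$D_u$ is a loop disk.* If $D_l$ passes through no vertex, tilt $\beta_l$ upward from the flat loop $\beta_u$. That loop has $n=a-\frac12$, which gives (a).

If $D_l$ passes through a vertex, then $e_b$ meets $S$ only at $x$, and flattening puts $e_b\cup e_+$ in $S$. Unless (c) holds, some maximum lay below the original flat loop. The lowest one has a bridge disk $D_0$, along an arc of $e_-$. The intersection $D_0\cap D_u$ consists of circles and of arcs with both ends on $S$. Surgery of $D_0$ along innermost and outermost subdisks of $D_u$ removes them. Now Lemma 7(ii), with $k=a-1$, gives (a).

The last assertion of the proposition can be read off from these cases. ∎

A minimal position has a peak of value at least $a$, so it does not satisfy (a). Also, if there is a standing flat loop and $S$ misses $e_b$, then $e_b$ has no minimum and so descends monotonically to a $\lambda$-vertex. Up to turning over and renaming $a$, every minimal position therefore has one of three forms, where $a$ and $b$ are integers.

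- **(M1)** Complexity $(a)$. It is a generic bridge position, and either the bridge sphere misses a simple edge or case 2 holds.
- **(M2)** Complexity $(a-\frac12)$. The edge $e_b$ lies entirely below the flat loop.
- **(M3)** Complexity $(a,b+\frac12)$, with valley $b<a$. The edge $e_b$ descends monotonically from the flat loop to a $\lambda$-vertex.

## 6. Proof of the Theorem

For a generic position put
$$w=\sum(\text{peaks})^2-\sum(\text{valleys})^2 .$$
A critical point at which $n$ jumps from $n_-$ to $n_+=n_-+\delta$ contributes
$$|\delta|\,n_-=\tfrac12\,|n_+^2-n_-^2|-\tfrac12\,\delta|\delta|$$
to $W$. Summing, and using $\sum\delta=0$, we get
$$W=w+\tfrac12(\#Y-\#\lambda).\tag{1}$$
For knots this is the well-known sum-of-squares formula; see [SS].

The last term has absolute value at most $1$ and changes sign on turning over. So if $\Gamma$ is thin, then $w(\Gamma)\le w(\Gamma')+1$ for every generic position $\Gamma'$.

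Let $p_1\ge p_2\ge\cdots$ be the peaks of the thin spine $\Gamma$. Each is at least $2$. Pair each peak other than $p_1$ with the adjacent valley in the direction of $p_1$. This gives
$$w(\Gamma)\ge p_1^2+\sum_{i\ge2}(2p_i-1).\tag{2}$$

Now take a minimal position and tilt its flat loop, if it has one. The result has $w=a^2$ in (M1) and (M2), and $w=a^2+2b+1$ in (M3). In every case $w(\Gamma)<(a+1)^2$. Minimality gives $p_1\ge a$, so $p_1=a$.

**Forms (M1) and (M2).** Here $w(\Gamma)\le a^2+1$. By (2) there is only one peak, so $\Gamma$ is in bridge position. For (M1), $\Gamma$ is itself minimal, and so has form (M1).

For (M2), suppose the bridge sphere met $e_b$. Proposition 8 would give either a position of complexity less than $(a-\frac12)$, or one of that complexity which is not of form (M2). Both are impossible.

So either case 2 holds or the bridge sphere misses a simple edge $e$. In the latter case, turn $\Gamma$ so that $e$ lies above the sphere. Its piece is a tree with four feet and only maxima. Lowering this tree toward the sphere levels $e$ with its ends at two distinct maxima. This is case 1.

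**Form (M3).** Minimality gives $p_2\ge b+1$, while $w(\Gamma)\le a^2+2b+2$. By (2), the peaks are exactly $a$ and $b+1$. The valley $v$ then satisfies $v^2\ge b^2-1$ and $1\le v\le b$, so $v=b$.

Apply Lemmas 2 and 3 to a level $Q$ at this valley. A bridge disk would give complexity less than $(a,b+\frac12)$. So would a loop disk on the side of the peak $a$, if $a>b+1$. Hence there is a loop disk on a side whose peak is $b+1$. Turn $\Gamma$ so that this is the upper side, and call the loop $e_+$.

Above $Q$ there is one $Y$-vertex, followed only by maxima. So $e_+$ is vertical, with that vertex at its bottom. Flattening changes nothing below $Q$ and gives a minimal position with a standing loop, which must have form (M3). Thus in $\Gamma$ too, $e_b$ descends monotonically to a $\lambda$-vertex.

In particular $e_b$ meets $Q$ once, so by Lemma 2 the loop disk can be chosen above $Q$. It gives a bridge disk for the arc of $e_+$ above a level just over the $Y$-vertex. Lower that arc along the disk, and raise the $\lambda$-vertex along $e_b$. Only maxima pass maxima, so the width is unchanged, and $e_b\cup e_+$ becomes a small perturbation of a level graph. This is case 3.

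**Planar spines.** These have a position with $w\le9$. By (2), the critical points of a thin one are, in order, either (minimum, $Y$, $\lambda$, maximum) or (minimum, $\lambda$, $Y$, maximum). Both are extended bridge positions. In each, a monotone edge joins the two vertices, and it can be levelled by bringing their heights together. ∎

## 7. Case 2 cannot be omitted

Put four points $q_1,\dots,q_4$ in a row on a level $S$. Below $S$, place the braid $\sigma_2^3$, closed off by two minima in plat fashion. Its two strings join $q_1$ to $q_3$ and $q_2$ to $q_4$. Join $q_3$ to $q_4$ by an arc above $S$ with one maximum. Together these form an arc $c$ from $q_1$ to $q_2$.

Let $e\subset S$ be the segment $q_1q_2$, and let $e'$ be its image under a full twist about the segment $q_2q_3$. We may draw $e'$ so that $e\cup e'$ bounds a disk $\Delta\subset S$ containing $q_3$ but not $q_4$. Choose the sign of the twist so that $c\cup e'$ is the plat closure of $\sigma_2^5$.

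The three cycles of $\Theta=c\cup e\cup e'$ are then an unknot, a trefoil and a $(2,5)$ torus knot. Such theta curves arise from the semisimple tunnels of two-bridge knots [CM].

*$\Theta$ is a spine.* The disk $\Delta$ meets the exterior of $\Theta$ in an annulus. Cutting along this annulus gives the exterior of $\Theta\cup\Delta$, which is homeomorphic to the exterior of the trivial two-string tangle below $S$. The two copies of the annulus are meridional annuli of the strings through $q_3$ and $q_4$, which are different strings. So the exterior of $\Theta$ has fundamental group
$$\langle m_1,m_2,s\mid s\,m_1s^{-1}=m_2\rangle ,$$
which is free of rank two. The exterior is irreducible, so it is a handlebody.

*$\Theta$ has a position of width $25$.* Tilt $e\cup e'$ so that $q_1$ is its lowest point, $e$ rises to $q_2$, and $e'$ has one maximum. The critical points are then two regular minima, $Y$, $\lambda$, and two regular maxima. This is a bridge position with five punctures, and $W=25$.

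By the Theorem, every thin position of $\Theta$ is a bridge position. By (1), it has at most five punctures. Suppose its bridge sphere missed an edge. Each other edge would meet the sphere a positive even number of times, hence exactly twice. Both cycles through the missed edge would then be one-bridge knots, and so unknotted. But $\Theta$ has only one unknotted cycle.

Thus in every thin position of $\Theta$ the bridge sphere meets all three edges.

## References

[BDS] D. Bachman, R. Derby-Talbot and E. Sedgwick, *Heegaard structure respects complicated JSJ decompositions*, Math. Ann. 365 (2016).

[CM] S. Cho and D. McCullough, *The tree of knot tunnels*, Geom. Topol. 13 (2009), 769–815.

[G] D. Gabai, *Foliations and the topology of 3-manifolds III*, J. Differential Geom. 26 (1987), 479–536.

[GST] H. Goda, M. Scharlemann and A. Thompson, *Levelling an unknotting tunnel*, Geom. Topol. 4 (2000), 243–275.

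[H] W. Haken, *Some results on surfaces in 3-manifolds*, in Studies in Modern Topology, Math. Assoc. Amer., 1968.

[J] W. Jaco, *Lectures on three-manifold topology*, CBMS Regional Conference Series 43, Amer. Math. Soc., 1980.

[M] K. Morimoto, *Planar surfaces in a handlebody and a theorem of Gordon–Reid*, in Knots '96 (Tokyo), World Scientific, 1997. The statement used here is also recorded in [GST, §4].

[SS] M. Scharlemann and J. Schultens, *3-manifolds with planar presentations and the width of satellite knots*, Trans. Amer. Math. Soc. 358 (2006).

[ST] M. Scharlemann and A. Thompson, *Thinning genus two Heegaard spines in $S^3$*, J. Knot Theory Ramifications 12 (2003). Statements and numbering refer to arXiv:math/0111099.

[ST′] M. Scharlemann and A. Thompson, *Thin position for 3-manifolds*, Contemp. Math. 164 (1994), 231–238.

[T] A. Thompson, *Thin position and bridge number for knots in the 3-sphere*, Topology 36 (1997), 505–507.

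[W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
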